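\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mydef}{Definition}
\newtheorem*{myexample}{Example}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\F}{\mathbb F}

\begin{document}
\title{Automorphism-invariant Group Rings and Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{automorphism-invariant modules, self-injective rings, quasi-Frobenius rings, group rings, Hopf algebras.}
\subjclass[2020]{16D50, 16L60, 16S34, 16T05}

\begin{abstract}
A ring is called right automorphism-invariant if, as a right module, it is stable under every automorphism of its injective hull. A group algebra with this property is known to come from a finite group when the field has more than two elements. We settle the remaining case, and do so for arbitrary coefficients: if $R\neq 0$ and $G\neq 1$, then $RG$ is right automorphism-invariant if and only if $R$ is right self-injective and $G$ is finite. We also prove that a Hopf algebra over a field is right self-injective if and only if it is finite-dimensional. Infinite-dimensional automorphism-invariant Hopf algebras do exist. They occur only over the field with two elements, and they are exactly the ones that are products of a semisimple artinian ring and a Boolean ring.
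\end{abstract}

\maketitle

\noindent Rings are associative with $1$ and modules are unital. We write $J(R)$ for the Jacobson radical of a ring $R$, $Z(R_R)$ for its right singular ideal, and $\ell(X)$ and $r(X)$ for the left and right annihilators of a subset $X$. A ring is {\it Boolean} if all its elements are idempotent. The zero ring is allowed as a factor in a direct product.

A module is {\it automorphism-invariant} if every automorphism of its injective hull maps it into itself \cite{LZ}. A ring $R$ is {\it right automorphism-invariant} if $R_R$ is such a module. Right self-injective rings are examples, and so are all Boolean rings. We refer to \cite{STG} for the general theory and to \cite{Lam2} and \cite{Mont} for undefined terms.

By the theorems of Connell \cite{Connell} and Renault \cite{Renault}, a nonzero group ring $RG$ is right self-injective exactly when $R$ is right self-injective and $G$ is finite. This raises the following problem: {\it if a group algebra $kG$ is automorphism-invariant, must $G$ be finite?} Guil Asensio and Srivastava \cite{GS2} showed that an automorphism-invariant algebra over a field with more than two elements is self-injective, so the answer is yes for such fields. Their method needs the ring to have no factor ring $\F_2$, and the augmentation gives $\F_2G$ such a factor for every $G$. As far as we know, the case $k=\F_2$ has remained open. We answer the question affirmatively, and Theorem \ref{grouprings} determines all automorphism-invariant group rings.

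The same question makes sense for a Hopf algebra $H$, and there we know of no earlier answer even when $H$ is self-injective. Larson and Sweedler \cite{LS} proved that finite-dimensional Hopf algebras are Frobenius. In the other direction, $H$ is finite-dimensional if it has a nonzero finite-dimensional one-sided ideal (Sweedler \cite{Sweedler}) or if it is artinian (Liu and Zhang \cite{LiuZhang}). Together with a theorem of Lawrence \cite{Lawrence}, this covers self-injective Hopf algebras of countable dimension. We prove that every right self-injective Hopf algebra is finite-dimensional (Theorem \ref{hopfinj}). For automorphism-invariant Hopf algebras the field $\F_2$ is a true exception, and Theorem \ref{hopfaut} describes what happens there.

Our approach comes from the paper of Singh and Srivastava \cite{SS} on the dual notion. Their idea is to turn a map that is not invertible into automorphisms, to which the invariance hypothesis then applies. They do this by adding the identity to it \cite[Lemma 4]{SS}, and by splitting it into an idempotent and a unit \cite[Theorem 30]{SS}. We use the second device for finite groups. For infinite groups and Hopf algebras we multiply infinitely many automorphisms of the first kind, and arrange that the product is too large to be given by an element of the ring.

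The following published results will be used.
\begin{enumerate}[(A)]
\item A ring $R$ is right automorphism-invariant if and only if every monomorphism from a right ideal into $R_R$ is left multiplication by an element of $R$ \cite{ESS}.
\item If $R$ is right automorphism-invariant, then $J(R)=Z(R_R)$ and $R/J(R)$ is von Neumann regular \cite{GS1}.
\item A right automorphism-invariant ring with no factor ring isomorphic to $\F_2$ is right self-injective \cite{GS2}.
\item Every endomorphism of an injective module is the sum of an idempotent and an automorphism \cite{CKLNZ}.
\item A right self-injective ring with the ascending chain condition on right annihilators is quasi-Frobenius \cite{Faith}. A quasi-Frobenius ring is artinian and self-injective on both sides, and each of its simple left modules is isomorphic to a left ideal \cite[\S 15]{Lam2}.
\end{enumerate}

\noindent The size of an element will be measured as follows.

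\begin{mydef}
A gauge on a ring $R$ is a function $\rho:R\rightarrow [0,\infty)$ such that
\begin{enumerate}[(i)]
\item $\rho(0)=0$, $\rho(a-b)\le \rho(a)+\rho(b)$ and $\rho(ab)\le \rho(a)\rho(b)$ for all $a,b\in R$;
\item $\rho$ is unbounded on every nonzero left ideal of $R$.
\end{enumerate}
A subset of $R$ is bounded if $\rho$ is bounded on it.
\end{mydef}

\noindent Finite sets are bounded. If $X$ and $Y$ are bounded, then so are the sets of all elements $x+y$, $x-y$ and $xy$ with $x\in X$, $y\in Y$. The basic lemma is this.

\begin{lemma}\label{units}
Let $R$ be a right automorphism-invariant ring with a gauge $\rho$, and let $z_1,z_2,\ldots\in R$. Let $U_n$ be the group of units $u$ of $R$ with $uz_j=z_j$ for all $j<n$. Then $U_nz_n$ is bounded for all but finitely many $n$.
\end{lemma}

\begin{proof}
Suppose that $U_nz_n$ is unbounded for all $n$ in an infinite set $\Omega$. We choose $u_n\in U_n$ recursively, writing $v_0=1$ and $v_n=u_1\cdots u_n$. If $n\notin\Omega$, take $u_n=1$. If $n\in \Omega$, take $u_n$ with
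\[\rho(u_nz_n)>n\,\rho(v_{n-1}^{-1})\,\rho(z_n).\]
For $m\ge n$ we have $v_mz_n=v_nz_n$. Hence for each $z$ in the right ideal $K=\sum_n z_nR$ the sequence $v_mz$ is eventually constant. Its final value defines a homomorphism $K\rightarrow R$, which is injective because every $v_m$ is a unit. By (A) there is $x\in R$ with $xz_n=v_nz_n$ for all $n$. Then $u_nz_n=v_{n-1}^{-1}xz_n$, and so
\[\rho(u_nz_n)\le \rho(x)\,\rho(v_{n-1}^{-1})\,\rho(z_n).\]
This is impossible for $n\in\Omega$ with $n\ge\rho(x)$.
\end{proof}

\noindent Applying the lemma to units of the form $1+t$ with $t\in J(R)$, we obtain

\begin{corollary}\label{nilpotent}
If $R$ is a right automorphism-invariant ring with a gauge, then $J=J(R)$ is nilpotent.
\end{corollary}

\begin{proof}
We first show that the right annihilators of subsets of $J$ satisfy the ascending chain condition. Suppose $r(X_1)\subsetneq r(X_2)\subsetneq\cdots$ with $X_n\subseteq J$. Choose $z_n\in r(X_{n+1})$ and $x_n\in X_n$ with $x_nz_n\neq0$. Then $x_nz_j=0$ for $j<n$, so $1+Rx_n\subseteq U_n$. Thus $U_nz_n$ contains the unbounded set $z_n+Rx_nz_n$ for every $n$, contrary to Lemma \ref{units}.

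The rest is the argument of Mewborn and Winton \cite{MW}. Choose $m\geq 1$ with $r(J^m)=r(J^{m+1})$, and suppose $J^{m+1}\ne0$. Among the elements $x\in J$ with $J^mx\neq0$, take one with $r(x)$ maximal. Let $y\in J$. By (B), $r(y)\cap xR\neq 0$, so $r(yx)$ properly contains $r(x)$. Hence $J^myx=0$. It follows that $x\in r(J^{m+1})=r(J^m)$, a contradiction.
\end{proof}

\begin{myexample}
The norm of a real or complex normed algebra is a gauge. If $G$ is an infinite group, the number of elements in the support is a gauge on $RG$; this is a case of Proposition \ref{graded} below.
\end{myexample}

\bigskip

\section{Quasi-Frobenius rings and gauges}

\noindent In a self-injective ring, infinite sums can be used in place of infinite products. The next proof is a diagonal argument in the spirit of Lawrence \cite{Lawrence}, with the gauge taking over the role of countability.

\begin{proposition}\label{selfinj}
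A right self-injective ring with a gauge is quasi-Frobenius.
\end{proposition}

\begin{proof}
Let $R$ be such a ring, with gauge $\rho$. By (E) it suffices to exclude a strictly ascending chain of right annihilators. As in Corollary \ref{nilpotent}, such a chain gives elements $x_n,z_n\in R$ with $x_nz_n\neq0$ and $x_mz_n=0$ for $m>n$.

Put $s_0=0$. Since $s_{n-1}z_n+Rx_nz_n$ is unbounded, we can choose $s_n\in s_{n-1}+Rx_n$ recursively so that $\rho(s_nz_n)>n\rho(z_n)$. For $m\ge n$ we have $s_mz_n=s_nz_n$. So there is a homomorphism $\sum_nz_nR\rightarrow R$ sending each $z_n$ to $s_nz_n$. It is left multiplication by some $x\in R$. Then $n\rho(z_n)<\rho(x)\rho(z_n)$ for all $n$, which is absurd.
\end{proof}

\begin{remark}
Self-injectivity cannot be weakened to automorphism-invariance here. In Section \ref{sechopf} we shall meet infinite Boolean rings with a gauge.
\end{remark}

\bigskip

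\section{More examples of rings with a gauge}

\noindent A ring $R=\bigoplus_{g\in G}R_g$ graded by a group $G$ is {\it strongly graded} if $R_gR_h=R_{gh}$ for all $g,h\in G$. Group rings and crossed products are of this kind.

\begin{proposition}\label{graded}
A ring strongly graded by an infinite group has a gauge.
\end{proposition}

\begin{proof}
Let $\rho(a)$ be the number of nonzero homogeneous components of $a$. Condition (i) is clear. Let $w\neq 0$ have support $F\subseteq G$, and let $n\ge1$. As $G$ is infinite, there are $g_1,\ldots,g_n\in G$ such that the sets $g_iF$ are pairwise disjoint. As $1\in R_{g_i^{-1}}R_{g_i}$, there is $a_i\in R_{g_i}$ with $a_iw\neq0$. The support of $a_iw$ lies in $g_iF$, so $\rho((a_1+\cdots+a_n)w)\ge n$.
\end{proof}

\noindent For Hopf algebras the size of the support is replaced by a tensor rank. In the rest of this section $k$ is a field and $\otimes$ means $\otimes_k$. The {\it rank} of a tensor is the least number of elementary tensors with that sum. Results like the next one go back to Flanders \cite{Flanders}. We give a proof that is valid over $\F_2$.

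\begin{lemma}\label{tensors}
Let $X,Y$ be vector spaces and let $T$ be a subspace of $X\otimes Y$ whose elements have bounded rank. Then $T\subseteq V\otimes Y+X\otimes W$ for some finite-dimensional subspaces $V\subseteq X$ and $W\subseteq Y$.
\end{lemma}

\begin{proof}
Suppose not. We construct $t_n\in T$, $\varphi_n\in X^*$ and $\psi_n\in Y^*$ recursively. Choose finite-dimensional subspaces $V,W$ with $t_1,\ldots,t_{n-1}\in V\otimes W$, and then $t_n\in T$ outside $V\otimes Y+X\otimes W$. The image of $t_n$ in $(X/V)\otimes (Y/W)$ is nonzero. So there are $\varphi_n$ vanishing on $V$ and $\psi_n$ vanishing on $W$ with $(\varphi_n\otimes\psi_n)(t_n)=1$.

Fix $d\geq 1$. For $n\le d$ let $M_n$ be the $d\times d$ matrix with entries $(\varphi_i\otimes\psi_j)(t_n)$. Its $(i,j)$ entry is $0$ if $i>n$ or $j>n$, and its $(n,n)$ entry is $1$. Consider the homogeneous polynomial of degree $d$
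\[p(c_1,\ldots,c_d)=\det(c_1M_1+\cdots+c_dM_d).\]
The coefficient of $c_1\cdots c_d$ is the sum, over all permutations $\pi$, of the determinant whose $i$-th row is the $i$-th row of $M_{\pi(i)}$. This determinant has a zero row unless $\pi$ is the identity, in which case it is unitriangular. So the coefficient is $1$. Every other monomial of $p$ omits a variable, and therefore
\[\sum_{c\in\{0,1\}^d}(-1)^{d-(c_1+\cdots+c_d)}\,p(c)=1.\]
Thus $p(c)\neq0$ for some $c\in\{0,1\}^d$, and then $\sum_n c_nt_n\in T$ has rank at least $d$. Since $d$ was arbitrary, this is a contradiction.
\end{proof}

\noindent Let $H$ be a Hopf algebra over $k$ with comultiplication $\Delta(h)=\sum h_{(1)}\otimes h_{(2)}$, counit $\varepsilon$ and antipode $S$. We do not assume that $S$ is bijective. Let $R$ be a right $H$-comodule algebra with coaction $\delta:R\rightarrow R\otimes H$. It is {\it $H$-Galois} if the map
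\[R\otimes_{R^{\mathrm{co}H}}R\rightarrow R\otimes H,\qquad a\otimes b\mapsto (a\otimes1)\delta(b)\]
is bijective \cite[Chapter 8]{Mont}. We only need surjectivity. It provides, for each $h\in H$, finitely many $a_i,b_i\in R$ with $1\otimes h=\sum_i(a_i\otimes1)\delta(b_i)$, and hence
\begin{equation}\label{galois}
(1\otimes h)\,\delta(x)=\sum_i(a_i\otimes 1)\,\delta(b_ix)\qquad\text{for all }x\in R.
\end{equation}
The algebra $H$ is itself $H$-Galois, with $\delta=\Delta$ and $1\otimes h=\sum (S(h_{(1)})\otimes1)\Delta(h_{(2)})$. For $R=H$ the following lemma is due to Sweedler \cite{Sweedler}.

\begin{lemma}\label{noideal}
If $H$ is infinite-dimensional and $R$ is $H$-Galois, then $R$ has no nonzero finite-dimensional left ideal.
\end{lemma}

\begin{proof}
Let $L$ be such a left ideal. Let $M\subseteq H$ be the span of the elements $(\varphi\otimes\id)\delta(x)$ with $\varphi\in R^*$ and $x\in L$. Then $M$ is finite-dimensional and $\delta(L)\subseteq R\otimes M$. Applying $\varphi\otimes\id$ to (\ref{galois}) shows that $M$ is a left ideal of $H$, and coassociativity gives $\Delta(M)\subseteq H\otimes M$. Since $x=(\id\otimes\varepsilon)\delta(x)$ and $L\neq0$, there is $m\in M$ with $\varepsilon(m)=1$. Now $1=\sum S(m_{(1)})m_{(2)}\in M$. So $H=M$ is finite-dimensional, a contradiction.
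\end{proof}

\begin{proposition}\label{hopfgauge}
If $H$ is infinite-dimensional and $R$ is $H$-Galois, then the rank of $\delta(a)$, for $a\in R$, defines a gauge on $R$. In particular, $H$ has a gauge.
\end{proposition}

\begin{proof}
Condition (i) holds because $\delta$ is an algebra homomorphism. Let $L$ be a bounded left ideal of $R$. By Lemma \ref{tensors}, $\delta(L)\subseteq V\otimes H+R\otimes W$ with $V\subseteq R$ and $W\subseteq H$ finite-dimensional. For $f\in H^*$ put $T_f=(\id\otimes f)\delta:R\rightarrow R$, and let
\[P=\{f\in H^*: T_f(L)\text{ is finite-dimensional}\}.\]
This is a subspace of $H^*$, and it contains every functional that vanishes on $W$.

For $f\in H^*$ and $h\in H$ define $f^h(y)=f(hy)$. Applying $\id\otimes f$ to (\ref{galois}) gives
\[T_{f^h}(x)=\sum_i a_iT_f(b_ix).\]
As $L$ is a left ideal, $f\in P$ implies $f^h\in P$. Consequently
\[N=\{y\in H: f(y)=0\text{ for all }f\in P\}\]
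is a left ideal of $H$. It is contained in $W$, so $N=0$ by Lemma \ref{noideal} applied to $H$.

Thus $P$ separates the points of the finite-dimensional space $W$, and so it restricts onto $W^*$. Since $P$ contains the kernel of the restriction map $H^*\rightarrow W^*$, we get $P=H^*$. In particular $L=T_\varepsilon(L)$ is finite-dimensional. By Lemma \ref{noideal}, $L=0$.
\end{proof}

\bigskip

\section{Properties of automorphism-invariant rings with a gauge}

\noindent In the next three lemmas $R$ is a right automorphism-invariant ring with a gauge $\rho$. We write $J=J(R)$, and we let $I$ be the ideal generated by all elements $a^2-a$ with $a\in R$. Then $R/I$ is Boolean, and so $J\subseteq I$. Our aim is to show that $I$ is a direct factor of $R$. The first step says that a part of $R$ with few units is Boolean.

\begin{lemma}\label{few}
Let $f\in R$ be an idempotent such that the set
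\[W=\{t\in Rf: 1+t\text{ is a unit of }R\}\]
is bounded. Then $If=0$.
\end{lemma}

\begin{proof}
The left ideal $J\cap Rf$ lies in $W$, so it is zero. Let $w\in Rf$. By (B) there is $c\in R$ with $w-wcw\in J$. This element also lies in $Rf$, so $w=wcw$.

We claim that $w^2=0$ implies $w=0$. Put $d=cw$. It is an idempotent in $Rf$, with $wd=w$ and $dw=0$. The elements of $(1-d)Rd$ lie in $Rf$ and have square zero, so $(1-d)Rd\subseteq W$. Since $dw=0$, we have $wRd\subseteq(1-d)Rd$, and hence $dRd=c(wRd)\subseteq cW$. Therefore the left ideal $Rd=(1-d)Rd+dRd$ is bounded. So $d=0$ and $w=0$, as claimed.

It follows that $(1-f)Rf=0$, and that $T=Rf=fRf$ is a reduced regular ring with identity $f$. In such a ring every element has the form $vh$, where $v$ is a unit and $h$ is a central idempotent \cite[Chapter 3]{Goodearl}. The units of $T$ lie in the bounded set $f+W$. Let $u$ be one of them. For any element $vh$ as above,
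\[vh(u-f)=v(f-h+hu)-v\]
is a difference of two units of $T$. Hence the left ideal $R(u-f)=T(u-f)$ is bounded, and $u=f$. So $f$ is the only unit of $T$, and $T$ is Boolean.

Finally, $Rf=fRf$ implies that $a\mapsto af$ is a ring homomorphism $R\rightarrow T$. Its kernel contains $I$.
\end{proof}

\begin{lemma}\label{semisimple}
\begin{enumerate}[(i)]
\item The right $R$-module $J\cap\ell(J)$ is semisimple.
\item There is an idempotent $e\in R$, central modulo $J$, with $I=eR+J=Re+J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=r(I)$, a two-sided ideal. We first show that $R/(N+J)$ is semisimple artinian. This ring is regular by (B), so otherwise it contains an infinite sequence of nonzero orthogonal idempotents. Such a sequence lifts to orthogonal idempotents of the regular ring $R/J$ \cite[Chapter 2]{Goodearl}. As $J$ is nilpotent, it lifts further to orthogonal idempotents $f_1,f_2,\ldots$ of $R$ \cite[\S 21]{Lam1}. None of them lies in $N$.

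Apply Lemma \ref{units} with $z_n=f_n$. If $t\in Rf_n$ and $u=1+t$ is a unit, then $u\in U_n$ and $t=uf_n-f_n$. So for large $n$ the idempotent $f_n$ satisfies the hypothesis of Lemma \ref{few}. This gives $f_n\in N$, a contradiction.

(i) Since $J\subseteq I$, we have $JN=0$. So $J\cap\ell(J)$ is a right module over $R/(N+J)$.

(ii) The ideal $I\cap N$ has square zero, so it lies in $J$. Hence $I\cap(N+J)=(I\cap N)+J=J$. Thus $I/J$ is isomorphic to an ideal of the semisimple ring $R/(N+J)$, and so it has an identity element. The identity element of an ideal is a central idempotent of the ambient ring, here $R/J$. Lift it to an idempotent $e$ of $R$.
\end{proof}

\begin{lemma}\label{split}
Let $e$ be as in Lemma \ref{semisimple}, and let $g=1-e$. Then $gJ=0$ and $Jg=0$.
\end{lemma}

\begin{proof}
Suppose $gJ\neq0$. As $J$ is nilpotent, the right ideal $gJ$ meets $J\cap \ell(J)$ nontrivially. By Lemma \ref{semisimple}(i) it contains a simple right ideal $wR$. The right annihilator of each element of $J$ is essential by (B), so it contains $wR$. Thus $Jw=0$, and $Iw=(Re+J)gw=0$.

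Let $a\in R$ with $aw\neq 0$. Then $r(aw)=r(w)$, since $r(w)$ is a maximal right ideal. So $aw\mapsto w$ defines a monomorphism $awR\rightarrow R$, and by (A) we have $w=baw$ for some $b\in R$. Since $R/I$ is Boolean and $Iw=0$,
\[aw=abaw=baw=w.\]
Hence $Rw=\{0,w\}$ is a nonzero bounded left ideal, a contradiction. So $gJ=0$.

Now suppose $0\neq x\in Jg$. Then $xJ=xgJ=0$, so $xR$ is semisimple by Lemma \ref{semisimple}(i). Also $xI=xg(eR+J)=0$. Thus $xR$ contains a simple module over the Boolean ring $R/I$. This means that there are $w\neq0$ and a ring homomorphism $\chi:R\rightarrow\F_2$ with $wa=\chi(a)w$ for all $a\in R$.

The same formula holds for every element of $V=Rw$. So $V$ is a vector space over $\F_2$, its subspaces are right ideals, and linear maps between them are $R$-linear. Moreover $V$ is unbounded, and in particular infinite. Choose linearly independent elements $w_1,w_2,\ldots\in V$. Then choose $w_n'\in V$ recursively, outside the finite span of $w_1',\ldots,w_{n-1}'$, with $\rho(w_n')>n\rho(w_n)$. By (A), the monomorphism $w_n\mapsto w_n'$ is left multiplication by some $y\in R$. This gives $n\rho(w_n)<\rho(y)\rho(w_n)$ for all $n$, a contradiction.
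\end{proof}

\noindent These lemmas combine to give the structure theorem on which the rest of the paper depends.

\begin{theorem}\label{structure}
A ring $R$ with a gauge is right automorphism-invariant if and only if $R\cong A\times B$, where $A$ is quasi-Frobenius and $B$ is Boolean.
\end{theorem}

\begin{proof}
Suppose $R$ is right automorphism-invariant, and keep the notation above. Since $e$ is central modulo $J$, Lemma \ref{split} gives $eRg\subseteq Jg=0$ and $gRe\subseteq gJ=0$. So $e$ is central. Also $J=eJ$, and hence $I=eR$. Therefore $R=A\times B$, where $A=I$ and $B\cong R/I$ is Boolean.

The ring $A$ is right automorphism-invariant by (A), and $\rho$ restricts to a gauge on it. Every ring homomorphism $R\rightarrow\F_2$ vanishes on $I$, so $A$ has no factor ring isomorphic to $\F_2$. By (C), $A$ is right self-injective. By Proposition \ref{selfinj}, it is quasi-Frobenius.

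For the converse, the condition in (A) passes to finite direct products, and it holds for $A$. An element of a Boolean ring is determined by its annihilator. So every monomorphism from an ideal of $B$ into $B$ is the inclusion map, and the condition holds for $B$ too.
\end{proof}

\begin{corollary}\label{extensions}
Let $R$ be strongly graded by an infinite group, or $H$-Galois for an infinite-dimensional Hopf algebra $H$. Then
\begin{enumerate}[(i)]
\item $R$ is right self-injective if and only if it is quasi-Frobenius;
\item $R$ is right automorphism-invariant if and only if it is the direct product of a quasi-Frobenius ring and a Boolean ring.
\end{enumerate}
\end{corollary}

\begin{proof}
By Propositions \ref{graded} and \ref{hopfgauge}, $R$ has a gauge. Apply Proposition \ref{selfinj} and Theorem \ref{structure}.
\end{proof}

\begin{remark}
In this generality the group need not be finite. The field generated over $\mathbb Q$ by the real numbers $2^{1/2^n}$, $n\geq 1$, is strongly graded by $\mathbb Z(2^\infty)$.
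\end{remark}

\bigskip

\section{Automorphism-invariant group rings}

\noindent We treat finite groups first, following the proof of \cite[Theorem 30]{SS}. An endomorphism is split into an idempotent and a unit, and a nontrivial element of the group then turns the idempotent into a unit as well.

\begin{lemma}\label{finite}
Let $G\neq1$ be a finite group. If $RG$ is right automorphism-invariant, then $R$ is right self-injective.
\end{lemma}

\begin{proof}
Let $E$ be the injective hull of $R_R$, and let $EG=E\otimes_RRG=\bigoplus_{g\in G}Eg$. Send $x\in EG$ to the map taking $a\in RG$ to the coefficient of $1$ in $xa$. As $G$ is finite, this is an isomorphism of right $RG$-modules $EG\cong\Hom_R(RG,E)$. So $EG$ is injective. It is an essential extension of $RG$, already as an $R$-module. Hence $EG$ is the injective hull of $RG$.

Put $\Lambda=\End(E_R)$. The group ring $\Lambda G$ acts on $EG$ by $RG$-endomorphisms, through $(\lambda h)(xg)=\lambda(x)hg$. By hypothesis, every unit of $\Lambda G$ maps $RG$ into itself.

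Let $x\in E$, and choose $\sigma\in\Lambda$ with $\sigma(1)=x$. By (D), $\sigma=\alpha+\beta$ with $\alpha$ an idempotent and $\beta$ a unit of $\Lambda$. Then $\beta(1)\in E\cap RG=R$. Take $g\neq1$ in $G$. The element $1-\alpha+\alpha g$ is a unit of $\Lambda G$, with inverse $1-\alpha+\alpha g^{-1}$. Applying it to $1$ gives
\[(1-\alpha(1))+\alpha(1)g\in RG,\]
so $\alpha(1)\in R$. Therefore $x=\alpha(1)+\beta(1)\in R$. This proves $E=R$.
\end{proof}

\begin{theorem}\label{grouprings}
For a ring $R\neq0$ and a group $G\neq1$, the following are equivalent:
\begin{enumerate}[(i)]
\item $RG$ is right automorphism-invariant.
\item $RG$ is right self-injective.
\item $R$ is right self-injective and $G$ is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
(iii)$\implies$(ii). This is due to Connell \cite{Connell}. It is the case $E=R$ of the isomorphism $EG\cong\Hom_R(RG,E)$ above.

\medskip

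\noindent (ii)$\implies$(i) is immediate.

\medskip

\noindent (i)$\implies$(iii). By Lemma \ref{finite} it is enough to prove that $G$ is finite. Suppose it is infinite. Then no nonzero element of $RG$ is fixed under left multiplication by all of $G$. By Corollary \ref{extensions}, $RG=A\times B$ with $A$ quasi-Frobenius and $B$ Boolean. Let $b$ be the identity of $B$. For each $g\in G$ the element $gb$ is a unit of $B$, so $gb=b$. Hence $b=0$, and $RG$ is quasi-Frobenius.

Take a simple left $R$-module, and let $G$ act on it trivially. By (E) the resulting simple $RG$-module embeds in $RG$. Its nonzero elements are fixed by $G$, a contradiction.
\end{proof}

\noindent In particular, the problem stated at the beginning has a positive answer.

\begin{corollary}
For every field $k$, including $\F_2$, the group algebra $kG$ is right automorphism-invariant if and only if $G$ is finite.
\end{corollary}

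\bigskip

\section{Automorphism-invariant Hopf algebras}\label{sechopf}

\noindent Let $H$ be a Hopf algebra over a field $k$, and regard $k$ as a left $H$-module through $\varepsilon$. We begin with the converse of the theorem of Larson and Sweedler.

\begin{theorem}\label{hopfinj}
A Hopf algebra over a field is right self-injective if and only if it is finite-dimensional.
\end{theorem}

\begin{proof}
A finite-dimensional Hopf algebra is Frobenius \cite{LS}. Suppose $H$ is right self-injective and infinite-dimensional. By Corollary \ref{extensions} it is quasi-Frobenius. By (E), the module $k$ is then isomorphic to a left ideal of $H$. This contradicts Lemma \ref{noideal}.
\end{proof}

\begin{theorem}\label{hopfaut}
An infinite-dimensional Hopf algebra $H$ over a field $k$ is right automorphism-invariant if and only if $k=\F_2$ and $H$ is, as a ring, the direct product of a semisimple artinian ring and a Boolean ring.
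\end{theorem}

\begin{proof}
The condition is sufficient by Corollary \ref{extensions}. Suppose $H$ is right automorphism-invariant. By the same corollary, $H=A\times B$ with $A$ quasi-Frobenius and $B$ Boolean. If $\varepsilon(B)=0$, then $k$ is a simple $A$-module. It then embeds in $A$, contrary to Lemma \ref{noideal}. So $\varepsilon$ maps $B$ onto $k$. Hence $k=\F_2$, and $k$ is a $B$-module. Since $B$ is a regular direct factor of $H$, the module $k$ is flat over $H$.

It remains to show that $A$ is semisimple, and this follows by a standard argument. Write $k$ as a direct limit of finitely generated free modules $F_i$, using the Govorov--Lazard theorem \cite[\S 4]{Lam2}. For any left $H$-module $M$, we have $M\cong k\otimes M\cong\varinjlim (F_i\otimes M)$, where $H$ acts diagonally on tensor products. The diagonal module $H\otimes M$ is free. Indeed, $h\otimes m\mapsto\sum h_{(1)}\otimes h_{(2)}m$ maps the free module $H\otimes M$ isomorphically onto it, with inverse $h\otimes m\mapsto\sum h_{(1)}\otimes S(h_{(2)})m$. So every left $H$-module is flat, and $H$ is regular. The factor $A$ is then regular and artinian, hence semisimple.
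\end{proof}

\noindent Passing to $H^{\mathrm{op},\mathrm{cop}}$ shows that both theorems also hold with ``left'' in place of ``right''. The next two examples show that the exceptional case occurs, and that its semisimple factor can be infinite-dimensional. For a profinite space $X$ and a field $K$, let $C(X,K)$ be the algebra of locally constant functions $X\rightarrow K$.

\begin{myexample}
Let $\Gamma$ be an infinite profinite group. Then $C(\Gamma,\F_2)$ is an infinite-dimensional Hopf algebra and a Boolean ring. It is automorphism-invariant by Theorem \ref{hopfaut}, and it is not self-injective by Theorem \ref{hopfinj}.
\end{myexample}

\begin{myexample}
Let $K=\bigcup_n\F_{2^{3^n}}$ and $\Gamma=\operatorname{Gal}(K/\F_2)$, a group isomorphic to the $3$-adic integers. Let $D=\Gamma\rtimes\langle t\rangle$, where $t$ has order two and acts by inversion. Put
\[H=\{f\in C(D,K): f(\gamma x\gamma^{-1})=\gamma(f(x))\text{ for all }\gamma\in\Gamma,\ x\in D\}.\]
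By Galois descent, $H$ is a Hopf algebra over $\F_2$ with $H\otimes K\cong C(D,K)$. Conjugation by $\Gamma$ is trivial on $\Gamma$. It is simply transitive on $\Gamma t$, because $\gamma t\gamma^{-1}=\gamma^2t$ and squaring is bijective on $\Gamma$. So $f\mapsto(f(t),f|_\Gamma)$ is a ring isomorphism $H\cong K\times C(\Gamma,\F_2)$. Thus $H$ is automorphism-invariant, and both of its factors are infinite-dimensional.
\end{myexample}

\bigskip

\section{Problems}

\begin{problem}
Classify, up to isomorphism of Hopf algebras, the infinite-dimensional Hopf algebras over $\F_2$ that occur in Theorem \ref{hopfaut}.
\end{problem}

\begin{problem}
Let $H$ be a Hopf algebra over a field such that $H_H$ is pure-injective. Must $H$ be finite-dimensional?
\end{problem}

\begin{problem}
For which monoids $M$ is $\F_2M$ right automorphism-invariant? Every commutative monoid of idempotents is an example, since its algebra over $\F_2$ is Boolean.
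\end{problem}

\bigskip

\begin{thebibliography}{99}

\bibitem{CKLNZ}
V. P. Camillo, D. Khurana, T. Y. Lam, W. K. Nicholson, Y. Zhou, Continuous modules are clean, J. Algebra 304 (2006), 94--111.

\bibitem{Connell}
I. G. Connell, On the group ring, Canad. J. Math. 15 (1963), 650--685.

\bibitem{ESS}
N. Er, S. Singh, A. K. Srivastava, Rings and modules which are stable under automorphisms of their injective hulls, J. Algebra 379 (2013), 223--229.

\bibitem{Faith}
C. Faith, Rings with ascending condition on annihilators, Nagoya Math. J. 27 (1966), 179--191.

\bibitem{Flanders}
H. Flanders, On spaces of linear transformations with bounded rank, J. London Math. Soc. 37 (1962), 10--16.

\bibitem{Goodearl}
K. R. Goodearl, Von Neumann Regular Rings, 2nd ed., Krieger, Malabar, 1991.

\bibitem{GS1}
P. A. Guil Asensio, A. K. Srivastava, Automorphism-invariant modules satisfy the exchange property, J. Algebra 388 (2013), 101--106.

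\bibitem{GS2}
P. A. Guil Asensio, A. K. Srivastava, Additive unit representations in endomorphism rings and an extension of a result of Dickson and Fuller, Contemp. Math. 609, Amer. Math. Soc., 2014, 117--121.

\bibitem{Lam1}
T. Y. Lam, A First Course in Noncommutative Rings, 2nd ed., Graduate Texts in Math. 131, Springer, 2001.

\bibitem{Lam2}
T. Y. Lam, Lectures on Modules and Rings, Graduate Texts in Math. 189, Springer, 1999.

\bibitem{LS}
R. G. Larson, M. E. Sweedler, An associative orthogonal bilinear form for Hopf algebras, Amer. J. Math. 91 (1969), 75--94.

\bibitem{Lawrence}
J. Lawrence, A countable self-injective ring is quasi-Frobenius, Proc. Amer. Math. Soc. 65 (1977), 217--220.

\bibitem{LZ}
T. K. Lee, Y. Zhou, Modules which are invariant under automorphisms of their injective hulls, J. Algebra Appl. 12 (2013), 1250159.

\bibitem{LiuZhang}
C.-H. Liu, J. J. Zhang, Artinian Hopf algebras are finite dimensional, Proc. Amer. Math. Soc. 135 (2007), 1679--1680.

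\bibitem{MW}
A. C. Mewborn, C. N. Winton, Orders in self-injective semi-perfect rings, J. Algebra 13 (1969), 5--9.

\bibitem{Mont}
S. Montgomery, Hopf Algebras and Their Actions on Rings, CBMS Regional Conf. Ser. in Math. 82, Amer. Math. Soc., 1993.

\bibitem{Renault}
G. Renault, Sur les anneaux de groupes, C. R. Acad. Sci. Paris S\'er. A 273 (1971), 84--87.

\bibitem{SS}
S. Singh, A. K. Srivastava, Dual automorphism-invariant modules, J. Algebra 371 (2012), 262--275. Numbering refers to the arXiv version of August 2012.

\bibitem{STG}
A. K. Srivastava, A. Tuganbaev, P. A. Guil Asensio, Invariance of Modules under Automorphisms of their Envelopes and Covers, London Math. Soc. Lecture Note Ser. 466, Cambridge Univ. Press, 2021.

\bibitem{Sweedler}
M. E. Sweedler, Integrals for Hopf algebras, Ann. of Math. 89 (1969), 323--335.

\end{thebibliography}
\end{document}
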